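\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spc}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Knots in lens spaces with an $S^1\times S^2$ surgery]{On the homology classes of knots in lens spaces with an $S^1\times S^2$ surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a knot in a lens space on which some longitudinal surgery gives $S^1\times S^2$. We determine the homology classes that $K$ can represent, proving a conjecture of Baker, Buck and Lecuona. It follows that their list of doubly primitive knots in $S^1\times S^2$ is complete, which is the counterpart of Greene's theorem on Berge's list in $S^3$. The proof turns a bound on correction terms into relations among fractional parts, in the manner of Reid's Terminal Lemma and its generalization by Celaya. It does not use lattice embeddings.
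\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be $S^3$ or $S^1\times S^2$, and let $K'\subset Y$ be a knot on which a longitudinal Dehn surgery produces a lens space $L$. The core of the new solid torus is a knot $K\subset L$, called the \emph{dual} of $K'$. Our subject is the pair $(L,[K])$, where $[K]\in H_1(L)$ is the homology class of the dual. To identify the knot $K'$ itself is a hard problem. Berge \cite{berge} observed that a lens space surgery exists whenever $K'$ is \emph{doubly primitive}, meaning that it lies on a genus two Heegaard surface and represents a member of a free basis of the fundamental group of each handlebody. The Berge Conjecture predicts that in $S^3$ there are no other examples. The pair $(L,[K])$ is more accessible, and a doubly primitive knot can be recovered from it.

For $Y=S^3$ these pairs were determined by Greene \cite{greene}. He showed that each of them arises from one of the twelve families of doubly primitive knots found by Berge, and deduced that Berge's list is complete.

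For $Y=S^1\times S^2$ the possible lens spaces $L$ are also known. Such an $L$ bounds a rational homology ball, and Lisca \cite{lisca} classified the lens spaces with this property by means of Donaldson's theorem. Rasmussen noticed that all of them are obtained by surgery on Berge--Gabai knots lying in a Heegaard solid torus of $S^1\times S^2$; see \cite[Section 1.5]{greene}. Greene at first conjectured that these are the only knots in $S^1\times S^2$ with lens space surgeries. Baker, Buck and Lecuona \cite{bbl} then exhibited two further families: knots lying in the fiber of a genus one fibered knot, which had also been noticed by Yamada, and a family they call sporadic. They proposed that nothing more is missing.

\begin{conjecture}[{\cite[Conjecture 1.2]{bbl}}]\label{conj:dp}
Every doubly primitive knot in $S^1\times S^2$ is a Berge--Gabai knot, a knot in the fiber of a genus one fibered knot, or a sporadic knot.
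\end{conjecture}

They computed the homology classes of the duals of their knots, which we reproduce in Table \ref{tab:list}, and reduced Conjecture \ref{conj:dp} to a second statement.

\begin{conjecture}[{\cite[Conjecture 1.10]{bbl}}]\label{conj:classes}
If a knot $K$ in a lens space $L$ has a longitudinal $S^1\times S^2$ surgery, then $(L,[K])$ is homeomorphic to one of the pairs in Table \ref{tab:list}.
\end{conjecture}

Cebanu \cite{cebanu} proved Conjecture \ref{conj:classes} for the lens spaces $L(m^2,\kappa m+1)$; see \cite[Remark 1.11]{bbl}. As far as we know, it has remained open for the other families in Lisca's list. One obstacle is pointed out in \cite[Remark 1.12]{bbl}: Lisca's lattice embeddings, unlike Greene's, do not appear to restrict the class $[K]$.

Our approach comes from a different classification problem. White's theorem on empty lattice tetrahedra \cite{white} can be read as saying that a certain linear relation among fractional parts holds only when its terms cancel in pairs. Morrison and Stevens \cite{ms} explained this by a spanning property of the periodic Bernoulli function $B_1$, which rests on the nonvanishing of $L(1,\chi)$. Reid \cite{reid} extended their result to his \emph{Terminal Lemma}, and Celaya \cite{celaya} extended it further to describe all linear relations satisfied by the points of an arbitrary lattice $\Lambda\supset\ZZ^n$ in the cube $[0,1)^n$. The correction terms of a lens space are sums of values of $B_1$. We show that an $S^1\times S^2$ surgery confines certain such sums to an interval so short that they must satisfy exact relations. One of these relations has the form treated by the Terminal Lemma, and the two ways in which its terms can cancel give the two divisibility conditions in Table \ref{tab:list}. The idea of reading the genus of a knot in a lens space from the discrepancy of a rotation is due to Rasmussen \cite{rasmussen}, and the form in which we use it is due to Ni and Wu \cite{niwu}.

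In this paper we prove Conjectures \ref{conj:dp} and \ref{conj:classes}. We do not address the analogue of the Berge Conjecture \cite[Conjecture 1.1]{bbl}, which asks whether every knot in $S^1\times S^2$ with a longitudinal lens space surgery is doubly primitive. There are six sections. Section \ref{sec:background} fixes notation and states the results that we quote. Section \ref{sec:overview} contains the main theorem, its corollaries, and two arithmetic statements on which it depends. Section \ref{sec:main} derives the main theorem from them. The first statement attaches a well distributed permutation of $\ZZ/m$ to a surgery, and is proved in Section \ref{sec:first}. The second lists the permutations that can occur, and is proved in Section \ref{sec:second}.

\section{Background and notation}\label{sec:background}

\subsection{Notation}

We write $\{x\}$ for the fractional part of $x\in\RR$, and put $B_1(x)=\{x\}-1/2$ for $x\notin\ZZ$. Throughout, $m\geq2$ is an integer and $p=m^2$. The distance from an integer $y$ to the nearest multiple of $m$ is denoted by $\|y\|$. An \emph{arc of length $a$} is a set of $a$ consecutive residues in $\ZZ/m$. For $0<k<p$, we let $\one_k$ be the indicator function of the subset $\{-k+1,\ldots,-1,0\}$ of $\ZZ/p$. The letter $\eps$ denotes $1$ or $-1$.

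Define $\psi:\ZZ/p\to\QQ$ by
\[
\psi(x)=B_1\left(\frac{2x-1}{2p}\right).
\]
Thus $\psi(x)=(2x-1-p)/2p$ for $1\leq x\leq p$. The values of $\psi$ sum to zero, and
\begin{equation}\label{eq:psi}
\psi(x+k)-\psi(x)=\frac{k}{p}-\one_k(x)\qquad(0<k<p).
\end{equation}
If $q$ is a unit modulo $p$, there is a unique function $D_q:\ZZ/p\to\QQ$ whose values sum to zero and which satisfies
\begin{equation}\label{eq:D}
D_q(x+q)-D_q(x)=\psi(x).
\end{equation}

By a \emph{triple} we mean $(m,q,a)$, where $q$ is a unit modulo $m^2$ and $a$ is a unit modulo $m$. Two triples are \emph{equivalent} if they are related by a sequence of the moves
\begin{equation}\label{eq:moves}
(q,a)\mapsto(-q,a),\qquad(q,a)\mapsto(q,-a),\qquad(q,a)\mapsto(q^{-1},q^{-1}a).
\end{equation}
We call a triple \emph{narrow} if
\[
|D_q(x+am)-D_q(x)|<1\qquad\text{for all }x\in\ZZ/p.
\]

\subsection{The Terminal Lemma}

We need the following statement. It is the first family of relations in \cite[Theorem 3.1]{celaya}, applied to the lattice generated by $\ZZ^n$ and $\frac1b(w_1,\ldots,w_n)$. For such lattices the result goes back to \cite[Theorem 5.4]{reid}.

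\begin{thm}[Terminal Lemma]\label{thm:terminal}
Let $w_1,\ldots,w_n$ be nonzero residues modulo $b$ and let $u_1,\ldots,u_n\in\RR$. Suppose that $\sum_i u_i\{w_i\ell/b\}=0$ for every integer $\ell$. Then for every residue $w$ modulo $b$,
\[
\sum_{i:\,w_i=w}u_i=\sum_{i:\,w_i=-w}u_i.
\]
\end{thm}

\subsection{Knots in lens spaces}

A lens space will mean $L(N,q)$ with $N\geq2$. In $S^3$ and $S^1\times S^2$, a knot with a longitudinal $S^1\times S^2$ surgery is null-homologous, so nothing is lost. Following \cite{bbl}, we let $\mu$ and $q\mu$ be the homology classes of the cores of the two Heegaard solid tori of $L(N,q)$.

A triple $(m,q,a)$ \emph{represents} the pair $(L(m^2,q),am\mu)$. The classes $am\mu$ are exactly those of order $m$. Equivalent triples represent homeomorphic pairs, since the moves \eqref{eq:moves} come from reversing the orientation, applying the standard involution, and exchanging the solid tori.

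A knot is \emph{simple} if it is the union of two arcs, one in each meridian disk of the standard genus one Heegaard diagram. Each homology class contains exactly one simple knot. The next two theorems concern the knots we wish to classify. References to \cite{bbl} follow the numbering of its arXiv version.

\begin{thm}[Baker--Buck--Lecuona {\cite[Theorems 1.8 and 1.9]{bbl}}]\label{thm:bbl}
The dual of a doubly primitive knot in $S^1\times S^2$ is simple. For every triple in Table \ref{tab:list}, the simple knot in the class that it represents is dual to a knot in $S^1\times S^2$ of the type named in the last column.
\end{thm}

\begin{thm}[Cebanu {\cite{cebanu}}; see {\cite[Theorem 1.16, Lemma 1.18]{bbl}}]\label{thm:braid}
A knot in $S^1\times S^2$ with a longitudinal lens space surgery can be isotoped so that it is transverse to every sphere $\{\theta\}\times S^2$.
\end{thm}

\subsection{Correction terms}

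Let $d(L,\spc)$ be the correction term of Ozsv\'ath and Szab\'o \cite{os}. We let $H_1(L)$ act on $\mathrm{Spin}^c$ structures through Poincar\'e duality. A \emph{rational Seifert surface} for a knot $K$ is a properly embedded oriented surface $S$ in the exterior of $K$, without closed components, whose boundary consists of coherently oriented parallel curves and represents a positive multiple $w(S)$ of $K$ in a tubular neighborhood of $K$.

\begin{thm}[Ni--Wu {\cite[Theorem 1.1]{niwu}}]\label{thm:niwu}
If $S$ is a rational Seifert surface for a knot $K$ in a rational homology sphere $L$, then for every $\spc$,
\[
d(L,\spc+[K])-d(L,\spc)\leq1-\frac{\chi(S)}{w(S)}.
\]
\end{thm}

By reversing the orientation of $K$, we see that the same bound holds for the absolute value of the left-hand side.

Let $0<q<p$, and label the $\mathrm{Spin}^c$ structures on $L=L(p,q)$ by $i\in\ZZ/p$ as in \cite[Section 4.1]{os}. Adding $\mu$, suitably oriented, increases the label by one. For $0\leq i<p+q$, the recursion in \cite[Proposition 4.8]{os} expresses $\pm d(L,i)$ as
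\[
\frac{(2i+1-p-q)^2}{4pq}
\]
plus a term depending only on $i$ modulo $q$. Here the sign depends only on the orientation of $L$. Comparing $i+q$ with $i$, for $0\leq i<p$, gives the well-known formula
\[
d(L,i+q)-d(L,i)=\pm\frac{2i+1-p}{p}=\pm2\psi(i+1).
\]
Hence $d(L,i)=\pm2D_q(i+1)$ up to an additive constant. In particular,
\begin{equation}\label{eq:narrow}
(m,q,a)\text{ is narrow}\iff|d(L,\spc+am\mu)-d(L,\spc)|<2\text{ for all }\spc.
\end{equation}

\section{Overview of results}\label{sec:overview}

Table \ref{tab:list} is the list of \cite[Theorem 1.9]{bbl}. That paper allows negative parameters; we keep $m$ positive and record its sign in $\eps$.

\begin{table}[ht]
\centering
\caption{The triples $(m,q,a)$ realized by the knots of Baker, Buck and Lecuona. Here $\kappa$ is an integer and $b$ is a positive integer.}\label{tab:list}
\begin{tabular}{|c|c|c|c|l|}
\hline
 & $q$ & condition & $a$ & type\\
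\hline
1 & $\kappa m+1$ & $\gcd(\kappa,m)\leq2$ & $1$ & Berge--Gabai\\
2 & $b(m+\eps)$ & $b$ odd, $b\mid m+\eps$ & $1$ or $b$ & Berge--Gabai\\
3 & $b(m+\eps)$ & $b\mid 2m-\eps$ & $1$ or $b$ & Berge--Gabai\\
4 & $\kappa m+1$ & $\gcd(\kappa,m)=1$ & $\kappa$ & in a genus one fiber\\
5 & $b(m+\eps)$ & $b$ odd, $2b=m+\eps$ & $2$ & sporadic\\
\hline
\end{tabular}
\end{table}

\begin{thm}[c.f. {\cite[Conjecture 1.10]{bbl}}]\label{thm:main}
Let $L$ be a lens space and let $\gamma\in H_1(L)$. The following are equivalent.
\begin{enumerate}
\item Some knot in the class $\gamma$ has a longitudinal $S^1\times S^2$ surgery.
\item The pair $(L,\gamma)$ is represented by a narrow triple.
\item The pair $(L,\gamma)$ is homeomorphic to a pair represented by a triple in Table \ref{tab:list}.
\item The simple knot in the class $\gamma$ has a longitudinal $S^1\times S^2$ surgery.
\end{enumerate}
\end{thm}

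The implication from (1) to (3) is Conjecture \ref{conj:classes}. We draw two consequences. The first is Conjecture \ref{conj:dp}, by the reduction given in \cite[Theorem 1.14]{bbl}.

\begin{cor}\label{cor:dp}
Every doubly primitive knot in $S^1\times S^2$ is a Berge--Gabai knot, a knot in the fiber of a genus one fibered knot, or a sporadic knot.
\end{cor}

\begin{proof}
The dual $K\subset L$ is simple by Theorem \ref{thm:bbl}. By Theorem \ref{thm:main} and the uniqueness of the simple knot in a class, $(L,K)$ is homeomorphic to the dual of one of the listed knots. Only one slope on $K$ gives a manifold with infinite first homology. The homeomorphism therefore respects the two surgeries, and it identifies the original knot with the listed one.
\end{proof}

As we shall see, each class in Table \ref{tab:list} contains a knot with a rational Seifert surface $S$ satisfying $-\chi(S)/w(S)=1-2/m$. The second corollary says that no other class of order $m$ can bring this ratio below $1$.

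\begin{cor}\label{cor:gap}
Let $K\subset L=L(m^2,q)$ be a knot whose class has order $m$. If $(L,[K])$ is not homeomorphic to a pair from Table \ref{tab:list}, then $-\chi(S)\geq w(S)$ for every rational Seifert surface $S$ of $K$.
\end{cor}

\begin{proof}
If $-\chi(S)<w(S)$, then Theorem \ref{thm:niwu} and \eqref{eq:narrow} show that $(L,[K])$ is represented by a narrow triple. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{example}
Take $m=7$ and $q=18=3(7-1)$. Row 2 gives $a=1,3$ and row 5 gives $a=2$, so every class of order $7$ in $L(49,18)$ contains a knot with an $S^1\times S^2$ surgery. Now take $m=13$ and $q=36=3(13-1)$. Row 2 again gives $a=1,3$, but row 5 does not apply, and neither do rows 1 and 4. Exactly four of the twelve classes of order $13$ in $L(169,36)$ contain such a knot, namely $\pm13\mu$ and $\pm39\mu$.
\end{example}

The substance of Theorem \ref{thm:main} is the implication from (2) to (3). It rests on two statements about the function
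\begin{equation}\label{eq:pi}
\pi(t)=\left\lfloor\frac{qt+c}{m}\right\rfloor\bmod m,
\end{equation}
where $c$ is an integer satisfying
\begin{equation}\label{eq:c}
0\leq c<m,\qquad 2c\equiv q-1\pmod m.
\end{equation}
The first statement lists what narrowness implies.

\begin{lem}\label{lem:first}
Let $(m,q,a)$ be narrow, with $0<a<m$. Then every equivalent triple is narrow. Moreover, there is an integer $c$ satisfying \eqref{eq:c} for which the following hold.
\begin{enumerate}
\item[(A)] The residues $\pi(0),\ldots,\pi(m-1)$ are distinct.
\item[(B)] For every arc $A$ of length $a$ and every integer $T\geq0$,
\[
\left|\#\{0\leq t<T:\pi(t)\in A\}-\frac{Ta}{m}\right|<1.
\]
\item[(C)] If $0<n\leq a$ and $a\equiv qn\pmod m$, then $0,q,\ldots,(n-1)q$ all lie in one arc of length $a$.
\end{enumerate}
\end{lem}

The second statement solves condition (A). Its proof is where the Terminal Lemma is applied.

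\begin{thm}\label{thm:second}
Let $q=b+\kappa m$, where $0<b\leq m/2$ and $\gcd(b,m)=1$. Let $c$ satisfy \eqref{eq:c}, and suppose that $\pi(0),\ldots,\pi(m-1)$ are distinct. Then one of the following holds, where congruences are modulo $m$.
\begin{enumerate}
\item[(a)] $b=1$ and $\gcd(\kappa,m)\leq2$.
\item[(b)] $b\geq3$ is odd, $\kappa\equiv\eps b$, and $b$ divides $m+\eps$ or $2m-\eps$.
\item[(c)] $b\geq2$, $m=rb+\eps$ with $r$ odd, and $\kappa\equiv2\eps b$. Moreover,
\[
\pi(t)=\begin{cases}\kappa t,&0\leq t<(r+\eps)/2,\\ \kappa t+1,&(r+\eps)/2\leq t<(3r+\eps)/2.\end{cases}
\]
\item[(d)] $b$ is even, $m=2b+1$, and $\kappa\equiv b-1$.
\end{enumerate}
\end{thm}

The lens spaces $L(m^2,q)$ occurring here are those of Lisca \cite{lisca}, together with the case $\gcd(\kappa,m)=2$ recorded in \cite[Remark 1.5]{bbl}. That list is of course not new, although we obtain it without using Lisca's theorem. What is new is the restriction on $a$. It comes from combining (B) and (C) with the explicit form of $\pi$.

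\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Theorem \ref{thm:bbl} shows that (3) implies (4), and clearly (4) implies (1). Two implications remain.

\begin{proof}[Proof that (1) implies (2)]
Let $K$ be a knot in the class $\gamma$ with a longitudinal $S^1\times S^2$ surgery. Let $K'\subset S^1\times S^2$ be its dual, and let $m\geq0$ be the winding number of $K'$. Regard $S^1\times S^2$ as zero surgery on an unknot $U$. Then $H_1(L)$ is generated by the meridians of $U$ and $K'$, with presentation matrix
\[
\begin{pmatrix}0&m\\ m&f\end{pmatrix}
\]
for some integer $f$. Hence $|H_1(L)|=m^2$ and $m\geq2$. The meridian of $K'$ is a longitude of $K$, so it represents $\pm\gamma$. The quotient of $H_1(L)$ by $\gamma$ is therefore $\ZZ/m$, and so $\gamma$ has order $m$. Thus $(L,\gamma)$ is represented by a triple $(m,q,a)$.

By Theorem \ref{thm:braid}, some sphere $\{\theta\}\times S^2$ meets $K'$ transversely in $m$ points of the same sign. Its intersection with the exterior of $K'$ is a rational Seifert surface $S$ for $K$, with $\chi(S)=2-m$ and $w(S)=m$. Theorem \ref{thm:niwu} gives
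\[
|d(L,\spc+\gamma)-d(L,\spc)|\leq2-\frac2m
\]
for all $\spc$. The triple is narrow by \eqref{eq:narrow}.
\end{proof}

\begin{proof}[Proof that (2) implies (3)]
We show that a narrow triple $(m,q,a)$ is equivalent to one in Table \ref{tab:list}. By Lemma \ref{lem:first} we may apply the moves \eqref{eq:moves} freely.

Put $n=\|q^{-1}a\|$. The third move exchanges $n$ and $\|a\|$, so we may assume $n\leq\|a\|$. Using the first two moves, we arrange that
\[
0<n\leq a\leq m/2,\qquad a\equiv qn\pmod m.
\]
By (C), the residues $0,q,\ldots,(n-1)q$ lie in an arc of length $a$. This conclusion is unaffected by changing the sign of $q$. After doing so if necessary, we have $q=b+\kappa m$ with $0<b\leq m/2$, and
\begin{equation}\label{eq:normal}
a\equiv\pm nb\pmod m,\qquad 0,b,\ldots,(n-1)b\text{ lie in an arc of length }a.
\end{equation}
Take $c$ and $\pi$ from Lemma \ref{lem:first} for this triple. By (A), one of the cases of Theorem \ref{thm:second} holds. In case (c) we have $q\equiv b(1+2\eps m)$ modulo $m^2$, and
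\[
q\cdot r(m-\eps)\equiv(m-\eps)^2(1+2\eps m)\equiv(1-2\eps m)(1+2\eps m)\equiv1\pmod{m^2}.
\]
In that case, therefore, our triple is equivalent to
\begin{equation}\label{eq:inverse}
(m,\;r(m-\eps),\;n),\qquad\text{where $r$ is odd and }rb=m-\eps.
\end{equation}

Suppose first that $n=1$, so that $a=b$. Case (a) gives row 1 of the table. In case (b) we have $q\equiv\eps b(m+\eps)$, which gives row 2 or row 3. In case (c), the triple \eqref{eq:inverse} is in row 2. In case (d) we have
\[
q+(b+1)(m+1)\equiv0\pmod{m^2},\qquad a\equiv-(b+1)\pmod m.
\]
Since $b+1$ is an odd divisor of $m+1$, this gives row 2 again.

From now on let $n\geq2$. Then $a\geq2$ is coprime to $m$, so $a<m/2$. Lift the arc in \eqref{eq:normal} to $a$ consecutive integers. The lifts of successive multiples of $b$ differ by an integer that is congruent to $b$ and has absolute value less than $m/2$. This integer must be $b$, and hence
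\begin{equation}\label{eq:a}
(n-1)b<a.
\end{equation}
It follows that $nb\leq2(n-1)b<m$, so $a=nb$ or $a=m-nb$. In both cases $m>(2n-1)b\geq3b$. This rules out case (d).

By \eqref{eq:c}, $2c$ equals $b-1$ or $m+b-1$. Thus $b+c\leq(m+3b-1)/2<m$, which gives $\pi(0)=0$ and $\pi(1)=\kappa$. Since $2a/m<1$, property (B) with $T=2$ shows that no arc of length $a$ contains both $\pi(0)$ and $\pi(1)$. Therefore
\begin{equation}\label{eq:kappa}
\|\kappa\|\geq a>(n-1)b.
\end{equation}
This rules out case (b), where $\|\kappa\|=b$.

\emph{Case (a).} Here $c\leq m/2$, so $\pi(t)=\kappa t$ for $0\leq t<m/2$. Let $N=\lfloor m/a\rfloor$. Then $2\leq N\leq m/2$ and $Na<m<(N+1)a$. Consider the arcs
\[
A_t=\{\pi(t)-a+1,\ldots,\pi(t)\}.
\]
A residue $y$ lies in $A_t$ exactly when $\pi(t)$ lies in the arc of length $a$ starting at $y$. So (B) with $T=N$ says that $A_0,\ldots,A_{N-1}$ are disjoint, and (B) with $T=N+1$ says that $A_N$ covers every residue that they miss.

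An arc meeting two different gaps between $A_0,\ldots,A_{N-1}$ would properly contain one of these arcs, and so would be longer than $A_N$. There is therefore only one gap. This means that the set $P=\{0,\kappa,\ldots,(N-1)\kappa\}$ is an arithmetic progression with $N$ terms and difference $a$. In particular, $\kappa\equiv\pm ja$ for some $1\leq j<N$. Since $a$ is a unit and $N+j\leq m$, we have $|P\cap(P+\kappa)|=N-j$. On the other hand, the definition of $P$ shows that $|P\cap(P+\kappa)|\geq N-1$. Hence $j=1$ and $a\equiv\pm\kappa$, which is row 4.

\emph{Case (c).} Here $\|\kappa\|\leq2b$, so \eqref{eq:kappa} forces $n=2$. Thus $a$ is $2b$ or $m-2b$. Since $a$ is coprime to $m$, the integer $m=rb+\eps$ is odd, and so $b$ is even. By taking complements if necessary, we see that (B) holds for arcs of length $2b$.

Let $T=(3r+\eps)/2$. For $0\leq t<T$, the residue $\eps\pi(t)$ is represented by the integer
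\[
z_t=\begin{cases}2bt,&t<(r+\eps)/2,\\ 2bt+\eps,&t\geq(r+\eps)/2.\end{cases}
\]
For a residue $y$, let $M(y)$ be the number of $t<T$ such that $[z_t,z_t+2b)$ contains an integer congruent to $y$. This is the number of $t<T$ for which $\pi(t)$ lies in a certain arc of length $2b$. By (B), it differs by less than one from
\begin{equation}\label{eq:mean}
\frac{2bT}{m}=3+\frac{\eps(b-3)}{m}.
\end{equation}
The intervals $[z_t,z_t+2b)$ in the two ranges of $t$ tile, respectively,
\[
[0,\;m+\eps(b-1))\qquad\text{and}\qquad[m+\eps b,\;3m+\eps(b-2)).
\]
If $\eps=1$, each of these contains exactly one integer congruent to $b-1$, so $M(b-1)=2$. If $\eps=-1$, they contain one and three integers congruent to $m-b$, so $M(m-b)=4$. Either value is incompatible with \eqref{eq:mean} when $b\geq4$. Hence $b=2$, and the triple \eqref{eq:inverse} is in row 5.
\end{proof}

\section{Proof of Lemma \ref{lem:first}}\label{sec:first}

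Let $q'$ be an integer with $qq'\equiv1\pmod p$. We begin by showing that $D_q$ satisfies a second difference equation.

\begin{lem}\label{lem:symmetry}
For all $x\in\ZZ/p$,
\begin{equation}\label{eq:D2}
D_q(x+1)-D_q(x)=\psi(q'x).
\end{equation}
Moreover, $D_{q'}(x)=D_q(qx)$ and $D_{-q}(x)=-D_q(x+q)$.
\end{lem}

\begin{proof}
Both sides of \eqref{eq:D2} sum to zero over $x$. By \eqref{eq:psi} and \eqref{eq:D}, replacing $x$ with $x+q$ increases each side by $1/p-\one_1(x)$. Since $q$ generates $\ZZ/p$, the two sides agree.

The function $x\mapsto D_q(qx)$ sums to zero, and by \eqref{eq:D2} it satisfies the equation defining $D_{q'}$. Likewise $x\mapsto-D_q(x+q)$ sums to zero, and by \eqref{eq:D} it satisfies the equation defining $D_{-q}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:first}]
Lemma \ref{lem:symmetry} shows that the first and third moves in \eqref{eq:moves} preserve narrowness. For the second move this is clear from the definition.

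For $0<e<m$, put $F_e(x)=D_q(x+em)-D_q(x)$. By \eqref{eq:psi} and \eqref{eq:D},
\begin{equation}\label{eq:F}
F_e(x+q)-F_e(x)=\frac em-\one_{em}(x).
\end{equation}
We first compute $F_a$ modulo $1$. By \eqref{eq:D2},
\[
F_a(x)=\sum_{t=0}^{am-1}\psi(q'(x+t))\equiv\frac{2q'ax+q'a(am-1)-a(1+m^2)}{2m}\pmod1.
\]
The numerator is even. Indeed, if $m$ is odd then $a(am-1)$ and $1+m^2$ are even, and if $m$ is even then $q'(am-1)$ and $1+m^2$ are odd. Since $q'a$ is a unit modulo $m$, there is exactly one residue class modulo $m$ on which $F_a$ takes integer values. Write this class as $X=c+1+m\ZZ$ with $0\leq c<m$. Reducing the numerator modulo $m$ gives $2q'a(c+1)\equiv q'a+a$, which is \eqref{eq:c}.

By narrowness, $F_a$ vanishes on $X$. As $am$ generates $m\ZZ/p\ZZ$, the function $D_q$ is constant on $X$. Consequently every $F_e$ vanishes on $X$.

Now let $y$ be an integer and take $x=c+1-m(y+e)\in X$. We have $\one_{em}(x+tq)=1$ exactly when $qt+c-my$ is congruent modulo $p$ to an element of $[0,em)$. This happens exactly when $\pi(t)$ lies in the arc $A$ of length $e$ starting at $y$. Summing \eqref{eq:F} gives
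\[
F_e(x+Tq)=\frac{Te}{m}-\#\{0\leq t<T:\pi(t)\in A\}.
\]
With $e=a$, this proves (B). With $e=1$ and $T=m$, the left-hand side is zero because $x+mq\in X$. Each residue therefore occurs exactly once among $\pi(0),\ldots,\pi(m-1)$, which is (A).

For (C), note that $q'am\equiv nm\pmod p$. So \eqref{eq:psi} and \eqref{eq:D2} give
\[
F_a(x+1)-F_a(x)=\frac nm-\one_{nm}(q'x).
\]
Combining this with \eqref{eq:F}, we find that for $x\in X$,
\[
F_a(x+1-q)=\frac{n-a}{m}-\one_{nm}(q'x)+\one_{am}(x+1-q).
\]
The left-hand side exceeds $-1$, and $n\leq a$. Hence, for $x\in X$,
\[
\one_{nm}(q'x)=1\quad\Longrightarrow\quad\one_{am}(x+1-q)=1.
\]
The elements of $X$ satisfying the first condition are $x_1+iqm$ with $0\leq i<n$, for some $x_1\in X$. Those satisfying the second are $x_2+jm$ with $0\leq j<a$, for some $x_2\in X$. Thus the residues $iq$ with $0\leq i<n$ lie in the arc of length $a$ starting at $(x_2-x_1)/m$.
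\end{proof}

\section{Proof of Theorem \ref{thm:second}}\label{sec:second}

Recall that $q=b+\kappa m$, and that $2c$ equals $b-1$ or $m+b-1$. We write
\[
\pi(t)=\kappa t+\lambda(t),\qquad\lambda(t)=\left\lfloor\frac{bt+c}{m}\right\rfloor.
\]
If $b=1$, then $\lambda(t)=0$ for $0\leq t<m/2$, so the multiples $\kappa t$ in this range are distinct. Hence $\kappa$ has order at least $m/2$ in $\ZZ/m$, which is case (a).

For the rest of the paper we assume $b\geq2$. Then $2b<m$. We also have $\kappa\not\equiv0\pmod m$, since otherwise $\pi$ would take at most $b+1<m$ values on $\{0,\ldots,m-1\}$. Write
\[
m=sb+h,\qquad s\geq2,\quad0<h<b.
\]
The plan is to pass from the permutation $\pi$ of $m$ symbols to a permutation of $b$ symbols, and to treat the two values of $c$ separately.

\subsection{A smaller permutation}

The function $\lambda$ rises from $\lambda(0)=0$ to $\lambda(m)=b$ in unit steps. For $1\leq\ell\leq b$, let $t_\ell$ be the least $t$ with $\lambda(t)=\ell$. We call $t_1,\ldots,t_b$ the \emph{jumps}. Put
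\[
\beta_\ell=bt_\ell+c-m\ell.
\]
These integers lie in $[0,b)$ and are distinct modulo $b$, so they are $0,\ldots,b-1$ in some order. If $r=t_{\ell+1}-t_\ell$, then
\begin{equation}\label{eq:beta}
\beta_{\ell+1}-\beta_\ell=br-m,
\end{equation}
and hence $r\in\{s,s+1\}$. We refer to $r$ as the \emph{length} of the step from $\ell$ to $\ell+1$.

\begin{prop}\label{prop:jumps}
The residues $\pi(t_1),\ldots,\pi(t_b)$ are $1,\ldots,b$ in some order.
\end{prop}

\begin{proof}
We work in $\ZZ[z]/(z^m-1)$, and put $\Sigma=1+z+\cdots+z^{m-1}$. Since $\pi(0),\ldots,\pi(m-1)$ are distinct, $\pi(0)=0$ and $\pi(m)=b$, we have
\[
\sum_{t=1}^mz^{\pi(t)}=\Sigma+z^b-1,\qquad\sum_{t=1}^mz^{\pi(t-1)+\kappa}=\Sigma.
\]
Now $\pi(t)-\pi(t-1)-\kappa$ equals $1$ if $t$ is a jump and $0$ otherwise. Subtracting the two sums gives
\[
(1-z^{-1})\sum_{\ell=1}^bz^{\pi(t_\ell)}=z^b-1=(1-z^{-1})\sum_{j=1}^bz^j.
\]
The annihilator of $1-z^{-1}$ is $\ZZ\Sigma$. So $\sum_\ell z^{\pi(t_\ell)}-\sum_jz^j$ is an integer multiple of $\Sigma$, and setting $z=1$ shows that it is zero.
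\end{proof}

Let $j_\ell\in\{1,\ldots,b\}$ represent $\pi(t_\ell)$. A step of length $r$ satisfies
\begin{equation}\label{eq:j}
j_{\ell+1}-j_\ell\equiv\kappa r+1\pmod m.
\end{equation}
Since $2b<m$, this congruence determines the integer $j_{\ell+1}-j_\ell$. We denote that integer by $g_r$; it depends only on $r$.

\subsection{The case $2c=b-1$}

\begin{prop}\label{prop:caseI}
If $b\geq2$ and $2c=b-1$, then case (b) holds.
\end{prop}

\begin{proof}
Here $b$ is odd and $c<b$, so $t_b=m$ and $j_b=b$. Put $t_0=j_0=0$ and $\beta_0=c$. Then \eqref{eq:beta} and \eqref{eq:j} also hold for $\ell=0$. All the differences $j_{\ell+1}-j_\ell$ lie in $(-b,b]$, so they still depend only on the length of the step. The $b$ lengths sum to $m$, which is not a multiple of $b$. Hence both lengths occur.

The vectors $(1,s)$ and $(1,s+1)$ form a basis of $\ZZ^2$. So there are integers $u,v$ with $g_r-1=u+vr$ for $r=s,s+1$. By \eqref{eq:j} we have $v\equiv\kappa\pmod m$, and summing over the steps gives
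\[
j_\ell-\ell=u\ell+vt_\ell\qquad(0\leq\ell\leq b).
\]
At $\ell=b$ this reads $ub+vm=0$. Therefore $(u,v)=e(-m,b)$ for some integer $e$, and $e\neq0$ because $\kappa\not\equiv0$. We obtain
\begin{equation}\label{eq:linear}
j_\ell-\ell=e(bt_\ell-m\ell)=e(\beta_\ell-c).
\end{equation}
Some $\ell$ with $0<\ell<b$ has $\beta_\ell-c=(b-1)/2$. For this $\ell$ we have $|j_\ell-\ell|\leq b-2$. Hence $e=\eps$ is $1$ or $-1$, and $\kappa\equiv\eps b\pmod m$.

Let $\nu$ be the residue of $-\eps m$ modulo $b$. It is a unit. The right-hand side of \eqref{eq:linear} is the integer $y$ that is congruent to $\nu\ell$ modulo $b$ and satisfies $|y|<b/2$. For such an integer,
\[
\frac yb=\left\{\frac{2y}{b}\right\}-\left\{\frac yb\right\}.
\]
For $0\leq\ell<b$ we also have $0\leq j_\ell<b$ and $j_\ell\equiv(\nu+1)\ell\pmod b$. In particular $\nu+1\neq0$, because $0<j_1<b$. Dividing \eqref{eq:linear} by $b$, we arrive at the identity
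\[
\left\{\frac{(\nu+1)\ell}{b}\right\}+\left\{\frac{\nu\ell}{b}\right\}-\left\{\frac{\ell}{b}\right\}-\left\{\frac{2\nu\ell}{b}\right\}=0,
\]
valid for every integer $\ell$.

Apply Theorem \ref{thm:terminal} to the residues $(\nu+1,\nu,1,2\nu)$, the weights $(1,1,-1,-1)$, and $w=\nu$. If $\nu\neq1$, then the weights of the residues equal to $\nu$ sum to $1$. So one of the two residues of positive weight equals $-\nu$. Since $b$ is odd, this residue is not $\nu$, and hence $\nu+1=-\nu$. We conclude that
\[
\nu\equiv1\quad\text{or}\quad2\nu\equiv-1\pmod b.
\]
These congruences say that $b$ divides $m+\eps$ or $2m-\eps$, respectively.
\end{proof}

\subsection{The case $2c=m+b-1$}

Now $c\geq b$, so $m$ is not a jump. By Proposition \ref{prop:jumps} and the hypothesis on $\pi$,
\begin{equation}\label{eq:criterion}
\text{an integer $0\leq t<m$ is a jump if and only if }\pi(t)\in\{1,\ldots,b\}.
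\end{equation}
We consider only the $b-1$ steps between $t_1$ and $t_b$. The following two propositions finish the proof of Theorem \ref{thm:second}.

\begin{prop}\label{prop:onelength}
If all the steps have the same length $r$, then case (c) holds.
\end{prop}

\begin{proof}
The sequences $\beta_\ell$ and $j_\ell$ are arithmetic progressions, each of which fills $b$ consecutive integers. So their differences are $1$ or $-1$. By \eqref{eq:beta} we get $m=rb+\eps$, where $-\eps$ is the difference of the sequence $\beta_\ell$. Thus $r$ is a unit modulo $m$, with inverse $-\eps b$. As $\kappa\not\equiv0$, the congruence \eqref{eq:j} excludes $g_r=1$. Hence $\kappa r\equiv-2$, which gives $\kappa\equiv2\eps b$.

Finally, $\beta_1=b-1$ if $\eps=1$, and $\beta_1=0$ if $\eps=-1$. In both cases
\[
2bt_1=2\beta_1+2m-2c=m+\eps(b-1)=b(r+\eps).
\]
So $r$ is odd, $t_1=(r+\eps)/2$ and $t_2=(3r+\eps)/2$. This gives the stated formula for $\pi$.
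\end{proof}

\begin{prop}\label{prop:twolengths}
If both lengths occur, then case (d) holds.
\end{prop}

\begin{proof}
The integers $g_s$ and $g_{s+1}$ are nonzero, and they are distinct because $\kappa\not\equiv0$. A monotone permutation of $\{1,\ldots,b\}$ has constant differences, so $g_s$ and $g_{s+1}$ have opposite signs. Choose $r\in\{s,s+1\}$ with $1\leq g_r\leq b-1$. Note that $r<m$.

Since $(s-1)b\geq h+1$, we have $c-h\geq b$. Therefore
\[
m+b\leq m-h+c\leq br+c<3m.
\]
It follows that $r>t_1$ and $\lambda(r)\in\{1,2\}$. By \eqref{eq:j}, the residue $\pi(r)=\kappa r+\lambda(r)$ equals $g_r$ or $g_r+1$. So $r$ is a jump by \eqref{eq:criterion}, and
\[
s+1\geq r\geq t_2\geq t_1+s.
\]
Hence $t_1=1$ and the first step has length $s$. From $t_1=1$ we get $b+c\geq m$, so $m<3b$. Thus $s=2$ and $m=2b+h$.

Let $t$ be the jump with $\pi(t)=1$. Then $t+1$ is not a jump, so $\pi(t+1)=\kappa+1=\pi(1)$. As $2\leq t+1\leq m$, the hypothesis on $\pi$ forces $t+1=m$. Since $\pi(m)=b$, we find that $\kappa\equiv b-1$ and $j_1=b$. Now \eqref{eq:j} gives
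\[
g_2=-(h+1),\qquad g_3=b-h-2.
\]

Let the first step of length three go from $\ell$ to $\ell+1$, so that $\ell\geq2$. Then
\[
b-1\geq j_{\ell+1}=b+(\ell-1)g_2+g_3=2b-1-\ell(h+1),
\]
which gives $b\leq\ell(h+1)$. On the other hand, $2\beta_1=2b+2c-2m=b-h-1$, and by \eqref{eq:beta} each step of length two lowers $\beta$ by $h$. Since $\beta_\ell\geq0$,
\[
2(\ell-1)h\leq b-h-1\leq(\ell-1)(h+1).
\]
Therefore $h=1$ and $m=2b+1$. Finally $2c=3b$, so $b$ is even.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bbl} K.~L. Baker, D.~Buck and A.~G. Lecuona, \emph{Some knots in $S^1\times S^2$ with lens space surgeries}, Comm. Anal. Geom. \textbf{24} (2016), 431--470; arXiv:1302.7011.

\bibitem{berge} J.~Berge, \emph{Some knots with surgeries yielding lens spaces}, arXiv:1802.09722.

\bibitem{cebanu} R.~Cebanu, \emph{A generalisation of property R}, Ph.D. thesis, Universit\'e du Qu\'ebec \`a Montr\'eal, 2013.

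\bibitem{celaya} M.~Celaya, \emph{On the linear span of lattice points in a parallelepiped}, arXiv preprint, 2015.

\bibitem{greene} J.~E. Greene, \emph{The lens space realization problem}, Ann. of Math. (2) \textbf{177} (2013), 449--511.

\bibitem{lisca} P.~Lisca, \emph{Lens spaces, rational balls and the ribbon conjecture}, Geom. Topol. \textbf{11} (2007), 429--472.

\bibitem{ms} D.~R. Morrison and G.~Stevens, \emph{Terminal quotient singularities in dimensions three and four}, Proc. Amer. Math. Soc. \textbf{90} (1984), 15--20.

\bibitem{niwu} Y.~Ni and Z.~Wu, \emph{Heegaard Floer correction terms and rational genus bounds}, Adv. Math. \textbf{267} (2014), 360--380.

\bibitem{os} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

\bibitem{rasmussen} J.~Rasmussen, \emph{Lens space surgeries and L-space homology spheres}, arXiv:0710.2531.

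\bibitem{reid} M.~Reid, \emph{Young person's guide to canonical singularities}, Algebraic Geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, Part 1, Amer. Math. Soc., 1987, 345--414.

\bibitem{white} G.~K. White, \emph{Lattice tetrahedra}, Canad. J. Math. \textbf{16} (1964), 389--396.

\end{thebibliography}

\end{document}
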